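\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Linear Bound on the Radial Spectrum of Vector Mesons from the Gluon Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite energy QCD sum rules with $s^{0}$, $s^{1/2}$ and $s^{1}$ weights are known to give $m_\rho^4=(32\pi/27)\langle\alpha_sG^2\rangle$ if the spectral function is one narrow pole plus a sharp continuum and a generalized susceptibility is set to zero. From the same sum rules we derive an inequality that holds for every non-negative spectral function and bounds every radial excitation. Widths, radiative corrections and the susceptibility enter through explicit terms. For narrow states and a non-positive running susceptibility it reads $m_n^2\le(2n-1)(32\pi\langle\alpha_sG^2\rangle/27)^{1/2}$. The known formula is the case of equality at $n=1$, and for no $n$ can the factor $2n-1$ be lowered by more than $0.043$. We also show that the susceptibility term cannot be omitted in general, and give a second, sharp bound on the ground state that allows for oscillating duality violations.
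\end{abstract}

\maketitle

\section{Introduction}

How the vacuum of quantum chromodynamics (QCD) sets the masses of hadrons is a central question of strong-interaction physics. QCD sum rules~\cite{SVZ} approach it by relating spectral integrals to vacuum condensates. In the standard finite energy treatment, the $\rho$-meson mass is fixed by four-quark condensates~\cite{KPT}. Hayata~\cite{Hayata} used a sum rule with $s^{1/2}$ weight in place of the one with $s^2$ weight, and obtained
\begin{equation}
 m_\rho=\Bigl(\frac{32\pi}{27}\langle\alpha_sG^2\rangle\Bigr)^{1/4}, \label{hayata}
\end{equation}
where $\langle\alpha_sG^2\rangle$ is the gluon condensate. This ties the mass directly to the trace anomaly. The derivation assumes a single pole of zero width, a step-like continuum without radiative corrections, and a vanishing generalized susceptibility. It gives no information on excited states.

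Other work addresses either the line shape or the excited states. Positivity alone gives H\"older inequalities among sum rules~\cite{BOS}, and a correlation of mass and width that depends on the continuum threshold~\cite{Leupold}. Spectra have been reconstructed numerically by inverse methods~\cite{LU} and by the bootstrap~\cite{HK}. At large $N_c$, the bootstrap bounds low-energy constants as functions of a matching scale~\cite{AKR}. For the radial excitations, duality arguments suggest $m_n^2=(2n-1)m_\rho^2$~\cite{BEG,KP}. Such a tower gives a negative gluon condensate, however~\cite{GP}, and analyses that include the condensate assume the form of the trajectory~\cite{GP,AS}. We know of no earlier bound on the excited masses in terms of the gluon condensate.

In this paper, we derive such a bound with no Ansatz for the spectral function. The general result, Eq.~(\ref{main}), contains the widths and a term built from a running version of the susceptibility. If the states are narrow and the running susceptibility is nowhere positive, it becomes
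\begin{equation}
 m_n^2\le(2n-1)\Bigl(\frac{32\pi}{27}\langle\alpha_sG^2\rangle\Bigr)^{1/2},\qquad n=1,2,\ldots . \label{intro}
\end{equation}
The assumptions of Ref.~\cite{Hayata} are a special case of these, and Eq.~(\ref{hayata}) is the case of equality at $n=1$. The idea is to read the condensate as the mean-square error made when the quark continuum is replaced by discrete levels. We borrow the $n^{-2}$ law for this error, and the use of H\"older's inequality to obtain it, from the theory of optimal quantization~\cite{PD,Lloyd}.

\section{Finite energy sum rules with piecewise quadratic weights}

Let $R(s)\ge0$ be the spectral function of the current $(\bar u\gamma^\mu u-\bar d\gamma^\mu d)/2$, normalized to $1$ for free massless quarks. In the notation of Ref.~\cite{Hayata}, $R=4\pi\rho_V$. It may contain delta functions. We assume that its perturbative part $R_{\rm p}(s)$ is locally integrable, is non-increasing, and tends to $1$. This includes $R_{\rm p}=1$, and $R_{\rm p}=1+\alpha_s(s)/\pi$ with a decreasing, infrared-finite coupling. Our input is the three sum rules of Ref.~\cite{Hayata},
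\begin{equation}
 \int_0^\infty\!ds\,(R-R_{\rm p})=0,\qquad
 \int_0^\infty\!ds\,\sqrt s\,(R-R_{\rm p})=X_0,\qquad
 \int_0^\infty\!ds\,s\,(R-R_{\rm p})=-K. \label{sr}
\end{equation}
Here $X_0=16\pi^2\chi_{\rm NP}/3$, with $\chi_{\rm NP}$ the generalized susceptibility, and at leading order
\begin{equation}
 K=\frac\pi3\langle\alpha_sG^2\rangle+4\pi^2\langle m_u\bar uu+m_d\bar dd\rangle .
\end{equation}
The quark term is small and negative, so dropping it, as in Eq.~(\ref{intro}), only weakens an upper bound. Beyond leading order, $K$ and $X_0$ denote the values of the integrals, and our results hold for any admissible $R_{\rm p}$ that satisfies Eq.~(\ref{sr}). We take $K>0$ and write
\begin{equation}
 m_G=(32K/9)^{1/4},
\end{equation}
which is the right-hand side of Eq.~(\ref{hayata}) in the chiral limit.

With $x_+=\max(x,0)$, we define a running susceptibility and a running condensate for $E\ge0$:
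\begin{align}
 X(E)&=X_0+\int_0^\infty\!ds\,(E-\sqrt s)_+\,(R-R_{\rm p}),\label{X}\\
 V(E)&=K+2EX_0+\int_0^\infty\!ds\,(E-\sqrt s)_+^2\,(R-R_{\rm p}).\label{V}
\end{align}
They are continuous and satisfy $X(0)=X_0$, $V(0)=K$, $V'=2X$ and $X''=2E(R-R_{\rm p})$. By Eq.~(\ref{sr}),
\begin{equation}
 X(E)=\int_{E^2}^\infty\!ds\,(\sqrt s-E)(R-R_{\rm p}),\qquad
 V(E)=-\int_{E^2}^\infty\!ds\,(\sqrt s-E)^2(R-R_{\rm p}).
\end{equation}
Thus $X$ and $V$ are the duality violations of sum rules whose weights vanish at the cutoff, as in Ref.~\cite{LP}. Both tend to zero as $E\to\infty$. For an infinite tower of narrow states the integrals in Eq.~(\ref{sr}) may oscillate, and we then take $X,V\to0$ as the meaning of the sum rules.

Now consider a weight of the form
\begin{equation}
 g(E)=(T-E)_+^2-\sum_{j=1}^nw_j\,(t_j-E)_+ , \label{g}
\end{equation}
with $0=t_0<t_1<\dots<t_n=T$. Set $w_0=2T-\sum_{j=1}^nw_j$, and suppose that $w_0,\dots,w_n\ge0$. Equations~(\ref{X}) and (\ref{V}) give the exact sum rule
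\begin{equation}
 \int_0^\infty\!ds\,g(\sqrt s)\,(R_{\rm p}-R)=K-V(T)+\sum_{j=0}^nw_jX(t_j). \label{identity}
\end{equation}
Since the $w_j$ add up to $2T$, the right-hand side is at most $K+\Delta(T)$, where
\begin{equation}
 \Delta(T)=2T\max_{[0,T]}X-V(T). \label{Delta}
\end{equation}
The function $\Delta$ is non-decreasing, because $K+\Delta(T)=2\int_0^TdE\,[\max_{[0,T]}X-X(E)]$.

The simplest results follow under the sign condition
\begin{equation}
 X(E)\le0\quad\text{for all }E\ge0 . \label{sign}
\end{equation}
In that case $V$ decreases from $K$ to $0$, so $\Delta(T)\le0$ for all $T$. For $X_0=0$, Eq.~(\ref{sign}) is the convex order of the two spectral measures, whose relation to quantization is discussed in Ref.~\cite{JP}. It holds for the following two classes of spectra.

The first class consists of the locally dual spectra. Here the $s$ axis is divided into intervals. On each of them $R$ either equals $R_{\rm p}$ or is a single pole with the same $s^0$ and $s^{1/2}$ moments as $R_{\rm p}$. Then $X_0=0$, and by Jensen's inequality no interval contributes positively to Eq.~(\ref{X}). The spectrum behind Eq.~(\ref{hayata}) is the example with one pole.

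The second class consists of the spectra with $X_0\le0$ for which $R-R_{\rm p}$ is first non-positive, then non-negative, and then non-positive. This allows a peak of any width and a gradual onset of the continuum. On the first range $X$ is concave with $X'(0)=0$, so $X\le X_0\le0$. On the last range it is concave and tends to zero, so $X\le0$. In between it is convex with non-positive end values. This is the usual crossing argument for convex inequalities~\cite{KN}.

\section{Mass bounds by gluon condensate}

We split the spectral function in any way into non-negative parts,
\begin{equation}
 R=R_1+\dots+R_n+R_> .
\end{equation}
The part $R_j$ represents the $j$th resonance. Its strength, mass and variance are
\begin{equation}
 F_j=\int ds\,R_j,\qquad m_j=\frac1{F_j}\int ds\,\sqrt s\,R_j,\qquad
 \sigma_j^2=\frac1{F_j}\int ds\,(\sqrt s-m_j)^2R_j .
\end{equation}
We require only that these are finite, that $0<m_1<\dots<m_n$, and that $R_>$ vanishes for $s<m_n^2$. The resonances may overlap. If they are narrow, then $\sigma_j=0$ and the $m_j$ are the masses of the $n$ lightest states that couple to the current.

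We choose the weight (\ref{g}) as follows. For $n=1$, we take $T=3m_1/2$ and $w_1=m_1/2$, so that $w_0=5m_1/2$. For $n\ge2$, we set $d=m_n-m_{n-1}$ and take
\begin{equation}
\begin{aligned}
 t_j&=\tfrac12(m_j+m_{j+1}), & w_j&=2(m_{j+1}-m_j)\qquad(1\le j\le n-2),\\
 t_{n-1}&=m_{n-1}+\tfrac7{12}d, & w_{n-1}&=\tfrac{12}5d,\\
 t_n&=T=m_n+\tfrac25d, & w_n&=\tfrac25d,
\end{aligned}
\end{equation}
so that $w_0=2m_1$. In both cases $T\le3m_n/2$ and
\begin{equation}
 g(E)=\begin{cases}(E-m_j)^2, & t_{j-1}\le E\le t_j,\quad j<n,\\
 (E-m_n)(E-T), & t_{n-1}\le E\le T,\\ 0,& E\ge T.\end{cases}
\end{equation}
This weight vanishes at every $m_j$. It is non-negative below $m_n$ and non-positive above.

By Eq.~(\ref{g}), $g(E)-E^2$ is concave. Jensen's inequality therefore gives $\int ds\,gR_j\le F_j[g(m_j)+\sigma_j^2]=F_j\sigma_j^2$. We also have $\int ds\,gR_>\le0$. Finally, $g(\sqrt s)[R_{\rm p}(s)-R_{\rm p}(m_n^2)]\ge0$ because $R_{\rm p}$ is non-increasing. Inserting these three facts in Eq.~(\ref{identity}), we find
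\begin{equation}
 R_{\rm p}(m_n^2)\,J_n\le K+\sum_{j=1}^nF_j\sigma_j^2+\Delta(3m_n/2),\qquad
 J_n\equiv\int_0^T2E\,g(E)\,dE . \label{step}
\end{equation}

It remains to bound $J_n$ from below in terms of $m_n$ alone. For $n=1$, direct integration gives $J_1=9m_1^4/32$.

For $n\ge2$, let $B_j=(m_{j+1}-m_j)^3(m_{j+1}+m_j)$. The interval $[0,m_1]$ contributes $m_1^4/6$ to $J_n$, and $[m_j,m_{j+1}]$ contributes $B_j/12$ for $j\le n-2$. On $[m_{n-1},T]$ we put $E=m_{n-1}+yd$. There $g=d^2q(y)$ with $q(y)=y^2-\frac{12}5(y-\frac7{12})_+$, and
\begin{equation}
 \int_0^{7/5}q\,dy=\frac{343}{3000},\qquad \int_0^{7/5}y\,q\,dy=\frac{343}{3000}\cdot\frac{91}{180}.
\end{equation}
This interval thus contributes $\frac{343}{3000}d^3(2m_{n-1}+\frac{91}{90}d)\ge\frac{343}{3000}B_{n-1}$. Altogether,
\begin{equation}
 J_n\ge\frac{m_1^4}6+\frac1{12}\sum_{j=1}^{n-2}B_j+\frac{343}{3000}B_{n-1}. \label{J}
\end{equation}

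Let $x=m_1/m_2$. For $n=2$, Eq.~(\ref{J}) reads
\begin{equation}
 3000\,J_2/m_2^4\ge157x^4+686x^3-686x+343 .
\end{equation}
The polynomial is convex for $x\ge0$, so it lies above its tangent at $x=0.5353$. That tangent has intercept $93.87\ldots$ and slope $0.039\ldots$, so it exceeds $93.75=3000/32$ for $x\ge0$. Hence $J_2>m_2^4/32$.

For $n\ge3$, we first eliminate $m_1$:
\begin{equation}
 \frac{m_1^4}6+\frac{B_1}{12}
 =\frac{m_2^4}{12}\Bigl[\frac5{16}+\Bigl(x-\frac12\Bigr)^2\Bigl(x^2+3x+\frac{11}4\Bigr)\Bigr]\ge\frac5{192}m_2^4 .
\end{equation}
Put $z_1=m_2^{4/3}$ and $z_j=m_{j+1}^{4/3}-m_j^{4/3}$ for $2\le j\le n-1$, so that $\sum_jz_j=m_n^{4/3}$. Concavity of $E^{1/3}$ gives $v^{4/3}-u^{4/3}\le\frac43(v-u)(\frac{u+v}2)^{1/3}$ for $0\le u<v$. Therefore $B_j/12\ge9z_j^3/128$ for $j\ge2$. Equation~(\ref{J}) and H\"older's inequality now yield
\begin{equation}
 J_n\ge\frac9{128}\sum_{j=1}^{n-1}\frac{z_j^3}{\omega_j^2}\ge\frac9{128}\,\frac{m_n^4}{(\sum_j\omega_j)^2},
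\end{equation}
where $\omega_1=\sqrt{27/10}<1.644$, $\omega_{n-1}=\sqrt{250/343}<0.854$, and the other $n-3$ of the $\omega_j$ equal $1$. Their sum is less than $n-1/2$.

We have shown that $J_n\ge9m_n^4/[32(2n-1)^2]$ for every $n$. With Eq.~(\ref{step}), this gives
\begin{equation}
 \boxed{\;m_n^4\le\frac{32\,(2n-1)^2}{9\,R_{\rm p}(m_n^2)}\Bigl[K+\sum_{j=1}^nF_j\sigma_j^2+\Delta(3m_n/2)\Bigr].\;} \label{main}
\end{equation}
This is our main result. It needs no continuum threshold, no line shape and no restriction on the susceptibility. For narrow states obeying Eq.~(\ref{sign}), we use $\Delta\le0$ and $R_{\rm p}\ge1$ to get
\begin{equation}
 m_n^2\le(2n-1)\,m_G^2 , \label{linear}
\end{equation}
which proves Eq.~(\ref{intro}). Both inequalities also hold for the $\omega$ mesons, with the functions $X$ and $V$ of that channel. In the rest of this section we set $R_{\rm p}=1$.

Next, we show that Eq.~(\ref{linear}) is optimal for $n=1$ and almost optimal for all $n$. Suppose that $m_1=m_G$ under the same hypotheses. Equation~(\ref{identity}), with $T=3m_1/2$, then becomes
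\begin{equation}
 0=\int ds\,gR_>-V(T)+\tfrac52m_1X_0+\tfrac12m_1X(T).
\end{equation}
No term is positive, so all four vanish. The first excludes any weight at $m_1<\sqrt s<T$. The second forces $X=0$ above $T$, so that $R=1$ there and the total weight up to $T^2$ equals $T^2$. The last two give $F_1=T^2$. Hence equality holds only for
\begin{equation}
 R=\tfrac94m_G^2\,\delta(s-m_G^2)+\Theta\bigl(s-\tfrac94m_G^2\bigr).
\end{equation}
This is the solution of Ref.~\cite{Hayata}. It is the unique spectrum obeying Eq.~(\ref{sign}) that has the largest mass gap at fixed condensate.

For $n\ge2$, we construct a locally dual spectrum with $n$ poles. Write an interval of $\sqrt s$ as $[u,v]=[c(1-\epsilon),c(1+\epsilon)]$ with $0<\epsilon\le1$. The pole that replaces it has mass $m=c(1+\epsilon^2/3)$ and contributes
\begin{equation}
 D=\int_{u^2}^{v^2}ds\,(\sqrt s-m)^2=\tfrac43c^4\epsilon^3\bigl(1-\epsilon^2/3\bigr)
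\end{equation}
to $K$. These quantities satisfy
\begin{equation}
 D\le\tfrac9{128}\bigl(v^{4/3}-u^{4/3}\bigr)^3,\qquad m^{4/3}\ge\tfrac12\bigl(u^{4/3}+v^{4/3}\bigr). \label{cell}
\end{equation}
To prove the first inequality, let a bar denote the average over $|y|\le\epsilon$. The right-hand side equals $\frac43c^4\epsilon^3A^3$ with $A=\overline{(1+y)^{1/3}}$, and
\begin{equation}
 A^3\ge\exp\overline{\ln(1+y)}\ge1-\sum_{k\ge1}\frac{\epsilon^{2k}}{2k(2k+1)}\ge1-(1-\ln2)\epsilon^2\ge1-\frac{\epsilon^2}3 .
\end{equation}
For the second, $(1\pm\epsilon)^{1/3}\le1\pm\epsilon/3$ shows that the right-hand side is at most $c^{4/3}(1+\epsilon^2/3)\le m^{4/3}$.

Take adjacent intervals with end points $u_0=0$, $u_j^{4/3}=\lambda(j+\frac18)$ for $1\le j<n$, and $u_n^{4/3}=u_{n-1}^{4/3}+\lambda/\sqrt2$. Keep $R=1$ above $u_n$, and use $\lambda$ to fix the value of $K$. The first interval has exactly $D=u_1^4/18=\frac9{128}\cdot\frac98\lambda^3$. We apply Eq.~(\ref{cell}) to the others. With $\nu=n-\frac78+2^{-3/2}$, this gives $K\le\frac9{128}\lambda^3\nu$ and $m_n^{4/3}\ge\lambda\nu$. Therefore
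\begin{equation}
 m_n^2\ge2\nu\,m_G^2>(2n-1.043)\,m_G^2 .
\end{equation}
For every $n$, Eq.~(\ref{linear}) is thus within $0.8\%$ of the best possible bound on $m_n$.

There is also a lower bound when the continuum has a sharp threshold. Let $R=R_{\rm res}+\Theta(s-s_0)$ with any $R_{\rm res}\ge0$, and let $X_0\ge0$. By Eq.~(\ref{sr}), $R_{\rm res}$ has total weight $s_0$, and its mean mass is $\bar m=\frac23\sqrt{s_0}+X_0/s_0\ge\frac23\sqrt{s_0}$. Its mean value of $s$ is $s_0/2-K/s_0$, which cannot be less than $\bar m^2$. It follows that $K\le s_0^2/18\le9\bar m^4/32$, that is, $\bar m\ge m_G$. For $n$ poles plus a continuum, with $X_0=0$ and Eq.~(\ref{sign}), we conclude that
\begin{equation}
 m_1\le m_G\le m_n\le\sqrt{2n-1}\;m_G .
\end{equation}
At $n=1$ the sign condition is automatic, and this chain reduces to Eq.~(\ref{hayata}).

The term $\Delta$ in Eq.~(\ref{main}) cannot be dropped, even if $\chi_{\rm NP}=0$. For any $T$ with $T^4\ge18K$, take
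\begin{equation}
 R=F\delta(s-m^2)+(T^2-F)\,\delta(s-T^2)+\Theta(s-T^2),\qquad
 m=\frac T2+\frac{3K}{T^3},\qquad F=\frac{T^3}{3(T-m)} .
\end{equation}
This function is non-negative and satisfies Eq.~(\ref{sr}) with $X_0=0$, as one checks with the weights $1$, $T-\sqrt s$ and $(T-\sqrt s)^2$. Its mass gap $m$ grows without limit with $T$. The values of $K$ and $\chi_{\rm NP}$ alone therefore give no upper bound, and some control of duality violations is necessary.

For the ground state, much less control than Eq.~(\ref{sign}) is enough. Suppose only that
\begin{equation}
 -\eta K\le V(E)\le K\quad\text{for all }E \label{band}
\end{equation}
with some $\eta\ge0$, so that $V$ may oscillate. Let $R$ vanish below $m_1^2$, and define
\begin{equation}
 S(E)=\int ds\,(E-\sqrt s)_+^2R=\frac{E^4}6+V(E)-K-2EX_0 .
\end{equation}
For $m_1<a<b$ and $\sqrt s\ge m_1$, we have $(a-\sqrt s)_+/(a-m_1)\le(b-\sqrt s)_+/(b-m_1)$. Hence $S(a)\le\theta S(b)$ with $\theta=(a-m_1)^2/(b-m_1)^2$, or
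\begin{equation}
 \tfrac16(a^4-\theta b^4)\le K-V(a)+\theta\,[V(b)-K]+2X_0(a-\theta b).
\end{equation}
Choose $a=(\sqrt5-1)m_1$ and $b=2m_1$, so that $\theta=9-4\sqrt5$ and $a>\theta b$. The left-hand side is $\frac43(5\sqrt5-11)m_1^4$. Since $V\le V(0)$ implies $X_0\le0$, the right-hand side is at most $(1+\eta)K$. We obtain
\begin{equation}
 m_1^4\le\tfrac3{16}\bigl(11+5\sqrt5\bigr)(1+\eta)K . \label{golden}
\end{equation}

This bound is attained. Take $X_0=0$ and poles at $m_1$ and $2m_1$ with strengths $\frac83m_1^2$ and $\frac43m_1^2$. Up to $b$, we then have $V=K-E^4/6+\frac83m_1^2(E-m_1)_+^2\le K$. Its minimum lies at $a$, and equals $-\eta K$ when Eq.~(\ref{golden}) is an equality. Just above $b$, $V=K$ and $V'=V''=0$. We continue $V$ smoothly and monotonically to zero, slowly enough that $R=1+V'''/(4E)$ stays positive.

Finally, we insert $\langle\alpha_sG^2\rangle=0.070\;{\rm GeV}^4$~\cite{Narison}, the value used in Ref.~\cite{Hayata}, and drop the quark term. Equation~(\ref{linear}) then has slope $2m_G^2=1.02\;{\rm GeV}^2$ and gives $0.71$, $1.24$ and $1.60$ GeV for $n=1,2,3$. The measured masses $0.775$, $1.465$ and $1.72$ GeV~\cite{PDG} are higher by $8\%$, $18\%$ and $8\%$. At this value of the condensate, the physical spectrum therefore needs the additional terms in Eq.~(\ref{main}). If we identify the measured masses with the $m_j$, these terms must add up to at least $0.028\;{\rm GeV}^4$ for $n=1$ and $0.07\;{\rm GeV}^4$ for $n=2$. The first amount is supplied by $F_1=9m_1^2/4$ and $\sigma_1\simeq0.14$ GeV, a spread of the order of the $\rho$-meson width. Equation~(\ref{golden}) gives $m_1\le0.74$ GeV for $\eta=0$ and $m_1\le0.88$ GeV for $\eta=1$.

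\section{Concluding remarks}

We have extended the relation between the $\rho$-meson mass and the gluon condensate to an inequality for all radial excitations and all non-negative spectral functions. For narrow states with a non-positive running susceptibility, the squared masses lie on or below a straight line whose slope and intercept are both fixed by the condensate. The pole plus continuum solution is the unique extremal spectrum for the ground state, and the bound on each excited mass is optimal to better than one percent.

Equation~(\ref{main}) follows from positivity and the sum rules, but we have not derived the conditions (\ref{sign}) or (\ref{band}) from QCD. Nor is Eq.~(\ref{linear}) a derivation of linear trajectories, although it has the form proposed in Refs.~\cite{BEG,KP}. The spectrum that comes close to the bound is different for each $n$. Indeed, for narrow states Eqs.~(\ref{sign}), (\ref{step}) and (\ref{J}) imply $\sum_jB_j\le12K$, whereas this sum diverges logarithmically for an infinite tower equally spaced in $m^2$. Such a tower obeys Eq.~(\ref{main}), but its running susceptibility must take positive values.

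It would thus be useful to determine $X(E)$ independently. Equation~(\ref{X}) gives
\begin{equation}
 \int_0^\infty\!ds\,e^{-t\sqrt s}\,(R-R_{\rm p})=-X_0t+t^2\int_0^\infty\!dE\,e^{-Et}X(E),
\end{equation}
and the $t$ derivative of the left-hand side is proportional to the subtracted Euclidean correlator at zero momentum. The sign condition can therefore be tested in lattice QCD. The axial-vector channel, where the pion pole must be included, and the baryon channels remain to be treated.

\end{document}
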